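# The Gaussian Rate-Distortion Function for Source Uncorrelated Distortions as a Shannon Lower Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derpich, Østergaard and Goodwin determined the quadratic rate-distortion function of a Gaussian source when the error must be uncorrelated with the source, together with the law of the optimal error. We give a short proof of their theorem. The uncorrelatedness constraint forces every admissible reconstruction to lie within a fixed mean squared distance of a linearly amplified copy of the source. Shannon's lower bound for that copy is exactly the desired formula, and its equality condition identifies the optimal error. No worst-noise lemma is needed, and no optimization over covariances or distortion allocations is carried out. The same device covers stationary processes with any integrable, almost everywhere positive spectrum.

## 1 Introduction

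A perfect reconstruction coder built around a subtractively dithered quantizer makes an error that is uncorrelated with its input. The natural benchmark for such a coder is $R^\perp(D)$, the least mutual information per sample compatible with a source-uncorrelated error of mean square at most $D$. Derpich, Østergaard and Goodwin [1] introduced this function and computed it for Gaussian vectors and stationary Gaussian processes. It was shown to be achievable by dithered lattice quantization in [2], and was used to bound the causal rate-distortion function in [3].

The proof in [1] has two stages. An extension of the worst additive noise lemma of Diggavi and Cover [4] first reduces the problem to Gaussian errors. A log-determinant is then minimized over covariance matrices by a Lagrangian calculation. Both [2] and [3] quote the result, and we know of no simpler published proof.¹

In this paper we replace both stages by one change of variable. We amplify the source $X$ linearly to obtain $U$. Since $U-X$ is linear in $X$, it is orthogonal to the error $Y-X$, so that

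$$\mathbb E\|U-Y\|^2=\mathbb E\|U-X\|^2+\mathbb E\|Y-X\|^2 .$$

With the right gains, the maximum entropy property of *white* Gaussian noise, applied to $U-Y$, gives the whole theorem. Section 2.1 does this for vectors and Section 2.2 for processes. Section 3 compares the two proofs. It also shows by counterexamples that three points in the wording of [1] must be read as we read them: "Gaussian" means jointly Gaussian with the source, uniqueness for processes is among stationary pairs, and the minimum for processes is in general an infimum.

The tools are classical. The entropy bound and its equality condition are those of Shannon's lower bound [5], [6, Sec. 4.3]; see [7] for a survey. Trading one source for another through an orthogonal splitting of the squared error is an idea from remote source coding [8], [9]. The use of subadditivity and semicontinuity in Section 2.2 is standard for information rates [10]. Our contribution is the choice of $U$ and the resulting reduction.

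**Notation.** Logarithms are natural. We put $\mathbf K_X\triangleq\mathbb E[XX^T]$ and write $|\mathbf M|$ for a determinant. Differential entropy $h$ equals $-\infty$ for a law without a density. Thus $I(U;Y)=h(U)-h(U|Y)$ whenever $h(U)$ is finite, whatever the law of $Y$. For $N$-vectors, $\bar I\triangleq I/N$.

Processes are indexed by $\mathbb Z$, and $X^N\triangleq(X_1,\dots,X_N)^T$. For processes, $\bar I(X;Y)$ is the limit of $I(X^N;Y^N)/N$, or the upper limit if there is no limit. Throughout, $Z\triangleq Y-X$.

¹ We have not been able to compare with Derpich's thesis [14], which also treats this problem.

## 2 The Rate-Distortion Function for Uncorrelated Distortion

**Definition 1** ([1]). Let $X\in\mathbb R^N$ be a random vector and let $D>0$. A random vector $Y$ is *admissible* if

$$\mathbb E[XZ^T]=\mathbf 0,\qquad \mathbb E\|Z\|^2\le ND,\qquad |\mathbf K_Z|>0 .$$

The minimum of $\bar I(X;Y)$ over admissible $Y$ is denoted by $R^\perp(D)$.

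Given $\alpha>0$, put $\theta\triangleq\alpha/4$ and define three functions of $s>0$:

$$a\triangleq\frac{\sqrt{s+\alpha}+\sqrt s}{2},\qquad b\triangleq\frac{\sqrt{s+\alpha}-\sqrt s}{2},\qquad d\triangleq\frac{\sqrt{s^2+\alpha s}-s}{2}.$$

They satisfy

$$a-\sqrt s=b,\qquad b\sqrt s=d,\qquad b^2+d=ab=\theta. \tag{1}$$

### 2.1 $R^\perp(D)$ for Gaussian Vectors

We first record the textbook step behind Shannon's lower bound.

**Lemma 1.** *Let $\theta>0$ and $c\triangleq\frac12\log(2\pi e\theta)$. If $U,Y\in\mathbb R^N$ satisfy $\mathbb E\|U-Y\|^2\le N\theta$, then $h(U|Y)\le Nc$, with equality iff*

$$U-Y\sim\mathcal N(\mathbf 0,\theta\mathbf I)\ \text{ and }\ U-Y\text{ is independent of }Y. \tag{2}$$

*For a given law of $U$, at most one joint law of $(U,Y)$ satisfies* (2).

*Proof.* With $W\triangleq U-Y$ we have $h(U|Y)=h(W|Y)\le h(W)\le Nc$. Equality throughout holds iff $W$ is independent of $Y$ and has the maximum entropy law $\mathcal N(\mathbf 0,\theta\mathbf I)$ [11, Ch. 8]. In that case $\mathbb E e^{jt^TY}=e^{\theta\|t\|^2/2}\,\mathbb E e^{jt^TU}$. This fixes the law of $Y$, hence that of the independent pair $(W,Y)$, hence that of $(U,Y)$. ∎

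The main result is the following.

**Theorem 1** ([1, Theorem 1]). *Let $X\sim\mathcal N(\mathbf 0,\mathbf K_X)$, where $\mathbf K_X$ has eigenvalues $\lambda_1,\dots,\lambda_N>0$, and let $D>0$.*

*(i) We have*

$$R^\perp(D)=\frac1N\sum_{k=1}^N\log\frac{\sqrt{\lambda_k+\alpha}+\sqrt{\lambda_k}}{\sqrt\alpha}, \tag{3}$$

*where $\alpha>0$ solves*

$$D=\frac1{2N}\sum_{k=1}^N\Big(\sqrt{\lambda_k^2+\alpha\lambda_k}-\lambda_k\Big). \tag{4}$$

*(ii) Equation* (4) *has exactly one solution $\alpha>0$.*

*(iii) An admissible $Y$ attains $R^\perp(D)$ iff $Z$ is independent of $X$ and $Z\sim\mathcal N(\mathbf 0,\mathbf K_{Z^\star})$, where*

$$\mathbf K_{Z^\star}\triangleq\tfrac12\sqrt{\mathbf K_X^2+\alpha\mathbf K_X}-\tfrac12\mathbf K_X .$$

*Proof.* The right side of (4) increases continuously and strictly from $0$ to $\infty$ with $\alpha$, which gives (ii).

Rotate $X$ and $Y$ together so that $\mathbf K_X$ is diagonal. Write $a_k,b_k,d_k$ for the values of $a,b,d$ at $\lambda_k$. Then $\sum_k d_k=ND$ and $\mathbf K_{Z^\star}=\operatorname{diag}(d_k)$. Define

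$$U_k\triangleq a_kX_k/\sqrt{\lambda_k},\qquad\text{so that}\qquad U_k-X_k=b_kX_k/\sqrt{\lambda_k}.$$

For any admissible $Y$, uncorrelatedness and (1) give

$$\mathbb E\|U-Y\|^2=\sum_k b_k^2+\mathbb E\|Z\|^2\le\sum_k(b_k^2+d_k)=N\theta .$$

Since $X\mapsto U$ is invertible, Lemma 1 yields

$$I(X;Y)=h(U)-h(U|Y)\ge h(U)-Nc=\sum_k\log\frac{a_k}{\sqrt\theta},$$

which is $N$ times the right side of (3). Equality holds iff (2) does, and so it holds for at most one law of $(X,Y)$.

Now take $Z\sim\mathcal N(\mathbf 0,\operatorname{diag}(d_k))$ independent of $X$. Then $Y=X+Z$ is admissible. The Gaussian pairs $(U_k-Y_k,\,Y_k)$ are independent across $k$, and by (1),

$$\mathbb E(U_k-Y_k)^2=b_k^2+d_k=\theta,\qquad \mathbb E[(U_k-Y_k)Y_k]=b_k\sqrt{\lambda_k}-d_k=0 .$$

Thus this law satisfies (2), which proves (i) and (iii). ∎

**Water-Filling Interpretation of $R^\perp(D)$.** The proof shows that $R^\perp(D)$ is the ordinary rate-distortion function of $U$ at distortion $\alpha/4$. It is observed in [2] that $\alpha$ is not a water level for the error $Y-X$. However, $\alpha/4$ is a water level for $U$, and it lies below every variance $a_k^2$.

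This also explains how to find $U$. For a component of variance $s$ with independent error of variance $d$, the gain that makes $U-Y$ uncorrelated with $Y$ is $1+d/s$, the reciprocal of the Wiener gain. The variance of $U-Y$ is then $d^2/s+d$. Setting it equal to the same $\theta$ in every component gives the function $d$ above.

### 2.2 $R^\perp(D)$ for Stationary Gaussian Processes

**Definition 2** ([1]). Let $X$ be a random process and let $D>0$. A process $Y$, not necessarily stationary, is *admissible* if $\mathbb E[X_iZ_n]=0$ for all $i,n$, and

$$\lim_{N\to\infty}\tfrac1N\mathbb E\|Z^N\|^2\le D,\qquad \lim_{N\to\infty}|\mathbf K_{Z^N}|^{1/N}>0 .$$

The infimum of $\bar I(X;Y)$ over admissible $Y$ is denoted by $R^\perp(D)$.

**Theorem 2** ([1, Theorem 2]). *Let $X$ be a zero-mean stationary Gaussian process with spectral density $S_X>0$ a.e., and let $D>0$.*

*(i) We have*

$$R^\perp(D)=\frac1{2\pi}\int_{-\pi}^{\pi}\log\frac{\sqrt{S_X(\omega)+\alpha}+\sqrt{S_X(\omega)}}{\sqrt\alpha}\,d\omega, \tag{5}$$

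*where $\alpha>0$ solves*

$$D=\frac1{2\pi}\int_{-\pi}^{\pi}S_Z^\star(\omega)\,d\omega,\qquad S_Z^\star\triangleq\tfrac12\big(\sqrt{S_X+\alpha}-\sqrt{S_X}\big)\sqrt{S_X}. \tag{6}$$

*The infimum is attained if $\log S_X$ is integrable.*

*(ii) Equation* (6) *has exactly one solution $\alpha>0$.*

*(iii) An admissible $Y$ that is jointly stationary with $X$ attains $R^\perp(D)$ iff $Z$ is a zero-mean stationary Gaussian process, independent of $X$, with spectrum $S_Z^\star$.*

*Proof.* We evaluate $a,b,d$ at $s=S_X(\omega)$, so that $d=S_Z^\star$, and we write $\langle f\rangle$ for the mean of $f$ over $[-\pi,\pi]$. For a.e. $\omega$, $d$ increases continuously and strictly from $0$ to $\infty$ with $\alpha$, and $d\le\alpha/4$. Dominated and monotone convergence give (ii).

Let $\rho\triangleq\frac12\langle\log(a^2/\theta)\rangle$ be the right side of (5). It is finite because $\theta\le a^2\le S_X+\alpha$.

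*Upper bound.* For $0<\varepsilon<1$, let $Z$ be Gaussian and independent of $X$, with spectrum $d_\varepsilon\triangleq(1-\varepsilon)d+\varepsilon D$. By (1), $1+s/d=a^2/\theta$. Szegő's formula (Lemma 2 in the Appendix) shows that $Y$ is admissible and that

$$\bar I(X;Y)=\tfrac12\big\langle\log(1+S_X/d_\varepsilon)\big\rangle\le\rho-\tfrac12\log(1-\varepsilon).$$

Hence $R^\perp(D)\le\rho$. By the same formula, the choice $\varepsilon=0$ is admissible iff $\log d$ is integrable, and it then has rate $\rho$. As $d=\theta\sqrt{S_X}/a$, this happens iff $\log S_X$ is integrable.

*Lower bound.* Let $U$ be the result of passing $X$ through the filter with frequency response $a/\sqrt{S_X}$. It is well defined in mean square because its spectrum $a^2$ is integrable. The process $U-X$ has spectrum $b^2$, and Lemma 2 gives $h(U^N)/N\to\rho+c$.

The block $U^N$ depends on source samples outside $X^N$, so we resample that part. Put

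$$V\triangleq\mathbb E[U^N|X^N]+G,$$

where $G$ is independent of $(X,Y)$ and distributed as $U^N-\mathbb E[U^N|X^N]$. By joint Gaussianity, the conditional mean is linear and $(X^N,V)$ has the law of $(X^N,U^N)$. For any admissible $Y$, therefore,

$$\tfrac1N\mathbb E\|V-Y^N\|^2=\langle b^2\rangle+\tfrac1N\mathbb E\|Z^N\|^2\le\theta+o(1).$$

Since $V\leftrightarrow X^N\leftrightarrow Y^N$ is a Markov chain,

$$\tfrac1N I(X^N;Y^N)\ge\tfrac1N I(V;Y^N)=\rho+c-\tfrac1N h(V|Y^N)+o(1). \tag{7}$$

Lemma 1 gives $h(V|Y^N)/N\le c+o(1)$, so even the lower limit of the left side is at least $\rho$. This proves (i) and the "if" part of (iii).

*Uniqueness.* Let $Y$ be admissible and jointly stationary with $X$, with $\bar I(X;Y)=\rho$. We first note that

$$\mathbb E\|V-U^N\|^2=2\sum_{n=1}^N\operatorname{Var}(U_n|X^N)=o(N). \tag{8}$$

Indeed, every term is at most $\operatorname{Var}(U_0)$, and those with $r<n\le N-r$ are at most $\operatorname{Var}(U_0|X_{-r},\dots,X_r)$, which tends to $0$ as $r\to\infty$.

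Fix $m$, let $N=km$, and cut $\{1,\dots,N\}$ into $k$ consecutive blocks $B$ of length $m$. Let $J$ be one of these blocks, chosen uniformly and independently of everything else. Then $V_J$ has the law of $U^m$. Because conditioning reduces entropy,

$$\tfrac1k h(V|Y^N)\le\tfrac1k\sum_B h(V_B|Y_B)\le h(V_J|Y_J)=h(U^m)-I(V_J;Y_J). \tag{9}$$

By stationarity, $(U_J,Y_J)$ has the law of $(U^m,Y^m)$. By (8), $\mathbb E\|V_J-U_J\|^2\to0$ as $k\to\infty$. Hence $(V_J,Y_J)\to(U^m,Y^m)$ in law. By Lemma 3 in the Appendix, the upper limit of the right side of (9) is at most $h(U^m|Y^m)$. Inserting this in (7) gives

$$h(U^m|Y^m)\ge mc .$$

On the other hand, $\mathbb E\|U^m-Y^m\|^2\le m(\langle b^2\rangle+D)=m\theta$. So $(U^m,Y^m)$ gives equality in Lemma 1 for every $m$. This determines the law of the stationary pair $(U,Y)$. It also determines that of $(X,Y)$, since the bounded filter $\sqrt{S_X}/a$ recovers $X$ from $U$.

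Finally, let $Z$ be Gaussian and independent of $X$, with spectrum $d$. Then $U-Y$ has spectrum $b^2+d=\theta$, and its cross-spectrum with $Y$ is $b\sqrt{S_X}-d=0$. This law satisfies (2) for every $m$, so it is the one just determined. ∎

**Remark 1.** Neither lower bound uses the determinant constraint. Formulas (3) and (5) therefore also hold when that constraint is omitted, as it is in [3].

## 3 Comparison with the Original Treatment

**The proofs.** For vectors, [1] takes four steps:

1. It proves that a jointly Gaussian error is optimal for each fixed covariance.
2. It shows that the distortion constraint is active.
3. It differentiates a matrix Lagrangian.
4. It solves the resulting quadratic matrix equation and selects a root.

None of these steps occurs above. Lemma 1 involves only the total power of a vector, and knows nothing of the source spectrum or of the uncorrelatedness constraint. Everything specific to the problem is in the identities (1). Existence, Gaussianity and uniqueness of the minimizer all come from the single condition (2).

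For processes, [1] passes to the limit in the vector solutions, whose parameters vary with $N$, using an eigenvalue distribution theorem stated for bounded spectra. Here one value of $\alpha$ is used throughout, only the limit of Toeplitz determinants is needed, and $S_X$ may be unbounded. Our uniqueness step supplies something that the limiting argument leaves open, since uniqueness for each $N$ does not by itself imply uniqueness for the rate.

**The statements.** Theorems 1 and 2 depart from the literal wording of [1] in three places. Each departure is necessary. The following observations are not used in the proofs above.

*(a) Joint Gaussianity.* Part (iii) in [1] specifies only the law of $Z$, although Lemma 1 of that paper makes clear that $(X,Z)$ is meant to be jointly Gaussian. For an uncorrelated error, this is the independence that we state.

The marginal law alone is not enough. Take $N=D=1$, $X\sim\mathcal N(0,1)$ and $Z=\pm X$, with an independent fair sign. Then $Y$ is admissible and $Z$ has the optimal law $\mathcal N(0,1)$. But $Y=2X$ with probability $1/2$, so $I(X;Y)=\infty$.

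*(b) Stationarity in Theorem 2(iii).* For a white source, replace one sample of the optimal error by an independent, zero-mean, uniformly distributed variable. The rate and the limits in Definition 2 do not change, yet the error is now neither Gaussian nor stationary. Uniqueness thus fails among arbitrary processes. Part (i) needs no stationarity of $Y$.

*(c) The infimum in Definition 2.* A minimum is written in [1], and an infimum in [3]. If $\log S_X$ is not integrable, no admissible $Y$ attains it, stationary or not.

To see this, suppose that $\bar I(X;Y)=\rho$. Let $\mathbf T_N$ be the $N\times N$ covariance matrix of a process with spectrum $d$. By (1),

$$\mathbf M\triangleq\mathbf K_{V-Y^N}=\theta\mathbf I-\mathbf T_N+\mathbf K_{Z^N}.$$

We have $\operatorname{tr}\mathbf M\le N\theta+o(N)$, while (7) gives $\frac12\log|2\pi e\mathbf M|\ge h(V|Y^N)\ge Nc-o(N)$. So the eigenvalues $\mu_i$ of $\mathbf M/\theta$ satisfy $\sum_i(\mu_i-1-\log\mu_i)=o(N)$. For each $\delta>0$ there is a $C_\delta$ with $|\mu-1|\le\delta+C_\delta(\mu-1-\log\mu)$ for all $\mu>0$. Hence $\sum_i|\mu_i-1|=o(N)$.

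For $\varepsilon>0$, concavity of the log-determinant now gives

$$\log|\mathbf K_{Z^N}|\le\log|(\mathbf T_N+\varepsilon\mathbf I)+(\mathbf M-\theta\mathbf I)|\le\log|\mathbf T_N+\varepsilon\mathbf I|+\frac\theta\varepsilon\sum_i|\mu_i-1| .$$

By Lemma 2, $\limsup\frac1N\log|\mathbf K_{Z^N}|\le\langle\log(d+\varepsilon)\rangle$. This tends to $-\infty$ as $\varepsilon\to0$, so $Y$ violates the determinant constraint.

## 4 Concluding Remarks

For a Gaussian source, $R^\perp(D)$ is Shannon's lower bound for an amplified source with amplitude spectrum $(\sqrt{S_X+\alpha}+\sqrt{S_X})/2$, evaluated at error amplitude $\sqrt\alpha/2$. The quotient of these two amplitudes is the fraction in the formula of [1]. The colored optimal error is what a white backward channel for the amplified source looks like when viewed from the original source.

## 5 Appendix

The following two classical results are used only for processes.

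**Lemma 2** (Szegő; see [12, Chs. 3 and 5]). *Let $f\ge0$ be integrable on $[-\pi,\pi]$, and let $\mathbf T_N(f)$ be the $N\times N$ Toeplitz matrix of its Fourier coefficients. Then*

$$\lim_{N\to\infty}\frac1N\log|\mathbf T_N(f)|=\frac1{2\pi}\int_{-\pi}^{\pi}\log f(\omega)\,d\omega\in[-\infty,\infty).$$

*In particular, a stationary Gaussian process with spectrum $f$ has entropy rate $\frac12\langle\log(2\pi ef)\rangle$.*

**Lemma 3** (see [13]). *If pairs of finite-dimensional random vectors $(A_k,B_k)$ converge in law to $(A,B)$, then $I(A;B)\le\liminf_k I(A_k;B_k)$.*

Lemma 3 is the weak lower semicontinuity of relative entropy, applied to the joint law and the product of its marginals.

## References

[1] M. S. Derpich, J. Østergaard and G. C. Goodwin, "The quadratic Gaussian rate-distortion function for source uncorrelated distortions," arXiv:0801.1703, 2008.

[2] M. S. Derpich, J. Østergaard and D. E. Quevedo, "Achieving the quadratic Gaussian rate-distortion function for source uncorrelated distortions," arXiv:0801.1718, 2008.

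[3] M. S. Derpich and J. Østergaard, "Improved upper bounds to the causal quadratic rate-distortion function for Gaussian stationary sources," arXiv:1001.4181, 2010.

[4] S. N. Diggavi and T. M. Cover, "The worst additive noise under a covariance constraint," *IEEE Trans. Inf. Theory*, vol. 47, 2001.

[5] C. E. Shannon, "Coding theorems for a discrete source with a fidelity criterion," *IRE Nat. Conv. Rec.*, part 4, 1959.

[6] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[7] M. Gastpar and E. Sula, "Shannon bounds for quadratic rate-distortion problems," arXiv:2409.14822, 2024.

[8] R. L. Dobrushin and B. S. Tsybakov, "Information transmission with additional noise," *IRE Trans. Inf. Theory*, vol. 8, 1962.

[9] J. K. Wolf and J. Ziv, "Transmission of noisy information to a noisy receiver with minimum distortion," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[10] M. S. Pinsker, *Information and Information Stability of Random Variables and Processes*. Holden-Day, 1964.

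[11] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.

[12] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*. University of California Press, 1958.

[13] E. C. Posner, "Random coding strategies for minimum entropy," *IEEE Trans. Inf. Theory*, vol. 21, 1975.

[14] M. S. Derpich, *Optimal Source Coding with Signal Transfer Function Constraints*, Ph.D. thesis, University of Newcastle, 2009.
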